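\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem*{notation}{Notation}
\newtheorem*{basic}{Basic assumptions}
\newtheorem*{mainthm}{Envelope theorem and converse}
\newtheorem*{tangent}{Tangent lemma}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}

\title{\scshape A short proof of the\\ converse envelope theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sinander's (2022) theorem equates the envelope formula with an `outer' first-order condition plus absolute continuity of the value. I give a short proof from Fatou's lemma and elementary calculus. It carries Liu's (2026) calculation for Lipschitz payoffs over to Sinander's original assumptions, and requires of the decision rule only that the integrals in the first-order condition exist. Liu left both of these extensions open.
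\end{abstract}

\section{Introduction}

The envelope formula says that an agent's payoff responds to a parameter as if her action were held fixed. Milgrom and Segal (2002) proved it for optimal choice from an arbitrary set. Sinander (2022) found a first-order condition that characterises it in the same generality.

Sinander's proof differentiates the value function and then integrates it again, and so draws on the differentiation theory of absolutely continuous functions. In this paper, I prove the theorem without that theory. The value function is never differentiated.

An agent of type $t\in[0,1]$ takes action $X(t)$ and earns $V(t):=f(X(t),t)$. The \emph{outer first-order condition} asks that
\[
J_{r,t}(m):=\int_r^t f(X(s+m),s)\,\dd s
\]
be stationary at $m=0$ for all interior $r$ and $t$. Following Liu (2026), move the shift from the action to the type:
\[
J_{r,t}(m)=\int_{r+m}^{t+m} f(X(s),s-m)\,\dd s .
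\]
Now replace the integrand by its tangent $V(s)-mf_2(X(s),s)$. If $V$ is continuous, the resulting expression has derivative $V(t)-V(r)-\int_r^t f_2(X(s),s)\,\dd s$ at $m=0$, and this vanishes for all $r,t$ exactly when the envelope formula holds. It remains only to check that the replacement costs $\oo(m)$, which takes one estimate.

The complete proof is in \S\ref{sec:main}. In \S\ref{sec:comp}, I describe the outer first-order condition when $V$ is discontinuous, and show that the theorem contains the bounded convergence theorem, so that the one remaining estimate is not an artefact of the method.

\subsection{Related literature}

The theorem is due to Sinander (2022, \S3.2), whose proof is the only one I know of under his assumptions. It uses the a.e.\ differentiability of absolutely continuous functions, Lebesgue's fundamental theorem of calculus, the Fitzpatrick--Hunt (2015) theorem that their divided differences are uniformly integrable, and Vitali's convergence theorem. I dispense with the first three. In place of the fourth I write out a short estimate, adapted from its textbook proof (e.g.\ Royden and Fitzpatrick, 2010, \S4.6).

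The closest work is Liu (2026), who observes that the integrals $J_{r,t}(m)$ need not exist, so that the converse needs a proviso. Liu's Theorem 3 and Corollary 4 prove the equivalence, for continuous $V$, under two extra hypotheses: the chosen payoff profiles $f(X(s),\cdot)$ share a Lipschitz constant, and $s\mapsto f(X(s),\cdot)$ is a Borel map into $C[0,1]$. The change of variable above and the use of mere continuity of $V$ are Liu's, and I do not claim to shorten that calculation. My contribution is to obtain the whole theorem from it, removing both extra hypotheses and the function-space measurability argument. This answers the questions on the envelope theorem raised at the end of Liu's \S3.

The change of variable has older roots. Sinander applies it to one term of his decomposition, and it is the simplest `inner variation' of the calculus of variations (e.g.\ Giaquinta and Hildebrandt, 1996, ch.~3).

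\section{Setting and background}

This section recalls Sinander's assumptions and works through the case on which the proof is modelled.

\begin{notation}
Measure and integrals are Lebesgue's, $|T|$ is the measure of a set $T$, and $f_2$ is the derivative of $f$ in its second argument. Apart from the elementary properties of measure and integral, the main proof uses two facts. \emph{Fatou's lemma} says that $\int\liminf_n\phi_n\le\liminf_n\int\phi_n$ for measurable $\phi_n\ge0$. The \emph{fundamental theorem of calculus} says that $t\mapsto\int_0^t\phi$ has derivative $\phi$ when $\phi$ is continuous.
\end{notation}

\subsection{Setting}

Let $\X$ be any non-empty set of actions, and $f:\X\times[0,1]\to\R$ a payoff. For $m\ne0$, put
\[
D_m(s):=\sup_{x\in\X}\left|\frac{f(x,s+m)-f(x,s)}{m}\right|
\]
if $s$ and $s+m$ lie in $[0,1]$, and $D_m(s):=0$ for all other real $s$.

\begin{basic}
Each $f(x,\cdot)$ is differentiable, and these functions are \emph{absolutely equi-continuous}: the $D_m$ are integrable, and for every $\eps>0$ there is a $\delta>0$ such that
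\begin{equation}\label{eq:U}\tag{$\mathcal U$}
\int_T D_m\le\eps\quad\text{for all $m\neq0$ and all measurable $T$ with $|T|<\delta$.}
\end{equation}
\end{basic}

Sinander states \eqref{eq:U} for open $T$ and $m>0$. That is the same condition, since a set of measure $<\delta$ lies in an open set of measure $<\delta$, and $D_{-m}(s)=D_m(s-m)$. No Lipschitz bound is implied: the payoff $f(x,t)=\sqrt{x+t}$ with $\X=(0,1]$ qualifies, as $D_m(s)\le 1/(2\sqrt s)$ for $m,s>0$.

Given a \emph{decision rule} $X:[0,1]\to\X$, write
\[
V(s):=f(X(s),s)\qquad\text{and}\qquad g(s):=f_2(X(s),s).
\]
The values of $g$ at $0$ and $1$ play no role.

\begin{definition}
The \emph{envelope formula} holds for $X$ iff $g$ is integrable and $V(t)=V(0)+\int_0^t g$ for all $t\in[0,1]$.
\end{definition}

\subsection{The linear case}

When payoffs are linear in the type, the theorem is an exercise in calculus.

\begin{example}\label{ex:linear}
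Let $\X=[0,1]\times\R$ and $f((y,p),t)=yt-p$. Consider a rule $X=(Y,P)$ with $Y$ measurable and $V$ continuous. Then $g=Y$ and $f(X(s),s-m)=V(s)-mg(s)$, so
\[
\int_r^t f(X(s+m),s)\,\dd s=\int_{r+m}^{t+m}V-m\int_{r+m}^{t+m}g .
\]
The derivative at $m=0$ is $V(t)-V(r)-\int_r^t g$, the amount by which the envelope formula fails between $r$ and $t$. \hfill$\Diamond$
\end{example}

\section{Main theorem}

This section makes the outer first-order condition precise, then states and proves the theorem.

\subsection{The outer first-order condition}

\begin{definition}
A decision rule $X$ is \emph{admissible} iff for all $r<t$ in $(0,1)$, the integral $J_{r,t}(m)=\int_r^t f(X(s+m),s)\,\dd s$ exists and is finite for all $m$ in some neighbourhood of $0$. It satisfies the \emph{outer first-order condition} iff, in addition, $J_{r,t}'(0)=0$ for all $r<t$ in $(0,1)$.
\end{definition}

Admissibility says only that the function to be differentiated is defined, so it is implicit in Sinander's condition. It holds, for instance, if $V$ is continuous and each $f(X(\cdot),u)$ is measurable.\footnote{The map $s\mapsto f(X(s+m),s)$ is then the pointwise limit of the measurable maps $s\mapsto f(X(s+m),\lfloor ns\rfloor/n)$, and its modulus is at most $|V(s+m)|+|m|D_m(s)$ for $m\ne0$. Compare Liu (2026, Proposition 7).} But it does not follow from the envelope formula:

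\begin{example}[Liu, 2026, Theorem 1]\label{ex:liu}
Let $N\subseteq[1/4,1/2]$ be non-measurable, and take $\X=[0,1]$, $X(t)=t$ and $f(x,t)=-\1_N(x)(t-x)^2$. The basic assumptions hold, and so does the envelope formula, as $V=g=0$. Yet $f(X(s+m),s)=-m^2\1_N(s+m)$ is not measurable in $s$ for small $m\ne0$.\footnote{If $(t-x)^2$ is replaced by $\max\{t-x-1/4,0\}^2$, then every $J_{r,t}$ vanishes near $0$, while $f(X(\cdot),1)$ is non-measurable. So Liu's hypothesis of a measurable profile path is not necessary for the outer first-order condition or the envelope formula.} \hfill$\Diamond$
\end{example}

\subsection{Envelope theorem and converse}\label{sec:main}

\begin{mainthm}
Let the basic assumptions hold. For any decision rule $X$, these statements are equivalent:
\begin{enumerate}
\item[(1)] $X$ satisfies the outer first-order condition, and $V$ is absolutely continuous.
\item[(2)] $X$ satisfies the envelope formula, and is admissible.
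\item[(3)] $X$ satisfies the outer first-order condition, and $V$ is continuous.
\end{enumerate}
\end{mainthm}

The implication from (1) to the envelope formula is Sinander's, with no added hypothesis. The implication from (2) to (1) is his converse, for every rule for which its conclusion has a meaning. His statement omits the word `admissible'. Example \ref{ex:liu} shows that some proviso is needed, and no weaker one will do, since (1) itself entails admissibility.

The proof rests on the fact that every problem agrees to first order with Example \ref{ex:linear}.

\begin{tangent}
Let the basic assumptions hold, and let $X$ be admissible. Then $g$ is integrable on $[0,1]$, and for all $r<t$ in $(0,1)$,
\begin{equation}\label{eq:T}\tag{$\mathcal T$}
J_{r,t}(m)=\int_{r+m}^{t+m}V-m\int_r^t g+\oo(m)\quad\text{as $m\to0$.}
\end{equation}
\end{tangent}

\begin{proof}
The quotients
\[
q_m(s):=\frac{f(X(s),s)-f(X(s),s-m)}{m}
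\]
satisfy $|q_m|\le D_{-m}$ and converge to $g$ pointwise on $(0,1)$ as $m\to0$. On any compact interval $K\subset(0,1)$ they are measurable for small $m$, by admissibility on a slightly larger interval. Hence $g$ is measurable.

Take $\eps$ and $\delta$ as in \eqref{eq:U}. Since $|g|\le\liminf_n D_{1/n}$, Fatou's lemma gives $\int_T|g|\le\eps$ whenever $T\subseteq[0,1]$ has measure $<\delta$. In particular, $g$ is integrable. By pointwise convergence, the set $T_m:=\{s\in K:|q_m(s)-g(s)|>\eps\}$ has measure $<\delta$ for all small $m$.\footnote{Apply Fatou's lemma to the indicators of $K\setminus T_m$ along any sequence $m\to0$.} For such $m$,
\[
\int_K|q_m-g|\le\eps+\int_{T_m}\bigl(D_{-m}+|g|\bigr)\le3\eps .
\]
Thus $\int_K|q_m-g|\to0$. Choosing $K$ with $[r,t]$ in its interior, we obtain $\int_{r+m}^{t+m}q_m=\int_{r+m}^{t+m}g+\oo(1)=\int_r^t g+\oo(1)$. This gives \eqref{eq:T}, because
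\[
J_{r,t}(m)=\int_{r+m}^{t+m}f(X(s),s-m)\,\dd s=\int_{r+m}^{t+m}V-m\int_{r+m}^{t+m}q_m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the envelope theorem and converse]
Under each of (1)--(3), $X$ is admissible and $V$ is continuous. So \eqref{eq:T} and the fundamental theorem of calculus give
\[
J_{r,t}'(0)=V(t)-V(r)-\int_r^t g\quad\text{for all $r<t$ in $(0,1)$.}
\]
The outer first-order condition therefore holds iff $t\mapsto V(t)-\int_0^t g$ is constant on $(0,1)$, or equivalently, by continuity, on $[0,1]$. That is the envelope formula. Finally, the envelope formula makes $V$ an indefinite integral, hence absolutely continuous.
\end{proof}

\section{Two complements}\label{sec:comp}

This section examines the two ingredients of the proof: continuity of the value, and the passage to the limit. Neither result below is needed for the theorem.

\subsection{Discontinuous values}

The tangent lemma does not require $V$ to be continuous, so it also reveals what the outer first-order condition means on its own.

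\begin{proposition}\label{prop:ae}
Under the basic assumptions, an admissible rule satisfies the outer first-order condition iff there is a constant $k$ such that $V(t)=k+\int_0^t g$ for a.e.\ $t\in[0,1]$.
\end{proposition}

The proof is in appendix \ref{app:ae}. Liu (2026, \S3) notes that a value function with a spike at one type can satisfy the outer first-order condition while violating the envelope formula. By Proposition \ref{prop:ae}, such null-set discrepancies are the only ones possible.

\subsection{The passage to the limit}

Any bounded sequence of functions tending pointwise to zero can occur as the error in the tangent approximation.

\begin{proposition}\label{prop:bct}
Let $h_n:[0,1]\to[-1,1]$, $n\ge1$, tend pointwise to zero, and let $\X=[0,1]$ and $X(t)=t$. There is a payoff $f$ satisfying the basic assumptions such that $V=g=0$ and
\[
f(X(s+m),s)=m\,h_n(s+m)\quad\text{for $m=2^{-n}$ and $s\in[0,1-m]$.}
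\]
If the $h_n$ are measurable, then $X$ is admissible.
\end{proposition}

The proof is in appendix \ref{app:bct}. For measurable $h_n$, the converse envelope theorem yields $\int_{r+2^{-n}}^{t+2^{-n}}h_n\to0$ for all $r<t$ in $(0,1)$, and hence $\int_0^1h_n\to0$. Thus every proof of the converse, even for Lipschitz payoffs, also proves the bounded convergence theorem on $[0,1]$.

The construction also shows that admissibility cannot be avoided by reading $J_{r,t}$ as an upper integral. Let $N\subseteq[1/4,1/2]$ be a Vitali set, and let $h_n$ be the indicator of $N+1/(n+3)$. These translates are disjoint, so $h_n\to0$ pointwise. But for $r<1/4$, $t>3/4$ and large $n$, the difference quotient of $J_{r,t}$ at $m=2^{-n}$ is the outer measure of $N$, which is positive. For lower integrals, use $-h_n$.

\appendix
\section*{Appendix to the complements (\S\ref{sec:comp})}
\setcounter{subsection}{0}
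\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Proposition \ref{prop:ae}}\label{app:ae}

Let $G(t):=\int_0^t g$ and $W:=V-G$. By admissibility, $W$ is locally integrable on $(0,1)$. Since $G$ is continuous, $\int_{r+m}^{t+m}G=\int_r^tG+m\int_r^tg+\oo(m)$. So \eqref{eq:T} becomes
\[
J_{r,t}(m)-J_{r,t}(0)=\int_{r+m}^{t+m}W-\int_r^tW+\oo(m).
\]
If $W$ is a.e.\ constant, then the outer first-order condition follows.

Conversely, suppose that the condition holds. Then for each $h\in(0,1)$, the map $r\mapsto h^{-1}\int_r^{r+h}W$ has derivative zero throughout $(0,1-h)$, so is constant there. By Lebesgue's differentiation theorem, these averages tend to $W(r)$ as $h\downarrow0$ for a.e.\ $r$. Hence $W$ is a.e.\ constant. \qed

\subsection{Proof of Proposition \ref{prop:bct}}\label{app:bct}

Choose a continuously differentiable $\beta:\R\to[0,1]$ that vanishes outside $(2/3,4/3)$ and has $\beta(1)=1$. Set
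\[
f(x,t):=\sum_{n\ge1}2^{-n}h_n(x)\,\beta\bigl(2^n(x-t)\bigr).
\]
The $n$th term vanishes unless $x-t$ lies in $I_n:=(\tfrac23 2^{-n},\tfrac43 2^{-n})$, and these intervals are disjoint. Away from $t=x$ the sum is locally finite, so $f_2$ exists there and $|f_2|\le\max|\beta'|$. If $x-t\in I_n$, then $|f(x,t)|\le\frac32|h_n(x)|\,|x-t|$. Since $f(x,x)=0$ and $h_n(x)\to0$, it follows that $f_2(x,x)=0$.

Thus $V=g=0$, and $f_2$ exists everywhere and is bounded. The $D_m$ are therefore uniformly bounded. They are measurable, being suprema of continuous functions on their intervals of definition. So the basic assumptions hold. The remaining claims are read off from
\[
f(X(s+m),s)=\sum_{n\ge1}2^{-n}\beta(2^nm)\,h_n(s+m),
\]
in which at most one coefficient $\beta(2^nm)$ is non-zero. \qed

\end{document}
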